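\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname=\relax
\expandafter\let\csname endequation*\endcsname=\relax
\usepackage{amsmath,amssymb}

\begin{document}

\title{Bogolon-mediated light absorption in Bose gases at arbitrary interaction strength}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A photon that promotes an atom of a Bose superfluid to an excited internal state can also create sound quanta (bogolons), which gives the absorption line a sideband.
Ko, Sun, Kovalev and Savenko calculated this sideband in one, two and three dimensions for a weakly interacting condensate, a linear bogolon dispersion, and an excited atom that neither recoils nor interacts with the gas.
We go beyond these restrictions in three ways.
First, for any interaction strength and any subsonic recoil, we express the onset of the sideband in closed form through the dependence of the line position on density and momentum. In three dimensions at zero recoil we also fix the next term in the detuning.
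Second, at weak coupling we find the sideband at all frequencies, including the interference between two ways of emitting a bogolon.
Third, for the one-dimensional hard-core gas we obtain the entire spectrum exactly, as an integral of Fredholm determinants, for any repulsion between the excited atom and the gas, any photon momentum and any temperature.
The exact solution confirms the onset law at strong coupling.
\end{abstract}

\section{Introduction}

An atom that absorbs a photon takes up both its energy and its momentum.
This is the origin of radiation pressure and of the methods used to cool and trap atoms~\cite{Ashkin,CCT}.
In a dense gas the absorbing atom shares the energy and momentum with its neighbors, so the absorption spectrum becomes a probe of the many-body state.

In cold Bose gases this probe is realized with narrow optical and radio-frequency lines.
Their density shifts have been measured and explained~\cite{Killian,Oktel,Pethick}, and the transfer of atoms from a Bose--Einstein condensate (BEC) to another internal state is now a standard way to create Bose polarons~\cite{Jorgensen,Etrych}.

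Besides the main line, the spectrum contains a sideband due to the emission of bogolons.
Following earlier work on radiation pressure in condensates~\cite{Kovalev}, Ko \textit{et al}~\cite{Ko} found that the sideband behaves as $\nu^{d-2}$ in $d=1,2,3$ dimensions, where $\nu$ is the detuning from the line.
They used the Bogoliubov model with a linear dispersion, dropped the recoil, and left open the effect of the interaction between the excited atom and the condensate.

Parts of this question have been answered in related settings.
For a foreign impurity in a weakly interacting BEC, the spectrum has been studied by coherent-state methods~\cite{Shashi,Shchadilova}. There the absorber is not one of the condensed atoms.
Transitions of the gas atoms themselves have been treated in the random phase approximation~\cite{Oktel,Hazzard}, and the far tail of such spectra follows from two-body physics~\cite{Chin,Braaten}.
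In 1D the line turns into a power-law edge~\cite{Zvonarev,Matveev}, and Kamenev and Glazman~\cite{KG} expressed its exponent through the dispersion of the edge at any coupling.
Determinant formulas are known for the Green function of hard-core bosons~\cite{KS} and for the two-component gas with all couplings infinite~\cite{IP}.
Gamayun, Pronko and Zvonarev~\cite{GPZ} obtained one for a foreign atom of arbitrary coupling \emph{added} to a hard-core gas.

In what follows the absorber is an atom of the gas, and both the initial correlations and the final-state interaction are kept.
Our main results are the onset law in 2D and 3D at arbitrary coupling, Eqs.~\eqref{onset}, \eqref{beta} and~\eqref{sub}, and the complete spectrum of the 1D hard-core gas, Eq.~\eqref{G}.
To our knowledge, neither has been obtained before.
We also derive the full weak-coupling line shape, which connects the onset law to the formulas of Ref.~\cite{Ko}.

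\section{System Hamiltonian and coupling to light}

We set $\hbar=1$ and consider $N$ bosons of mass $m$ in a periodic box of volume $L^d$, with density $n=N/L^d$.
When all atoms are in the internal ground state, the Hamiltonian is
\begin{equation}
\hat H_0=\sum_{j}\frac{\hat{\mathbf p}_j^2}{2m}+\sum_{i<j}U(\mathbf r_i-\mathbf r_j).
\end{equation}
Light drives a transition to an internal state $\eta$ of energy $\Delta$,
\begin{equation}
\hat V=-(\mathbf d_{\eta0}\cdot\mathbf E_0)\,e^{-i\omega t}\int d\mathbf r\,e^{i\mathbf k\cdot\mathbf r}\psi_\eta^\dagger(\mathbf r)\psi_0(\mathbf r)+\textrm{h.c.}
\end{equation}
In 1D and 2D, $\mathbf k$ is the projection of the wave vector on the sample.
The excited atom is distinguishable from the others, and we label it 1.
The final Hamiltonian $\hat H_\eta$ is obtained from $\hat H_0$ by replacing $U$ with $U_\eta$ in all pairs that contain this atom.
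Both potentials are short-ranged. For contact forces, $U=g\delta(\mathbf r)$ and $U_\eta=g_\eta\delta(\mathbf r)$.
The line is assumed to be narrow, so that radiative decay and resonant dipole forces are negligible.

The golden rule gives the absorption probability per unit time and volume,
\begin{gather}
\alpha=2\pi n\,|\mathbf d_{\eta0}\cdot\mathbf E_0|^2\,S(k,\omega),\\
\label{S}
S(k,\omega)=\sum_f|\langle f|e^{i\mathbf k\cdot\mathbf r_1}|\Psi_0\rangle|^2\,\delta(\omega-\Delta-E_f+E_0).
\end{gather}
Here $\Psi_0$ is the initial eigenstate of $\hat H_0$, with energy $E_0$, and $f$ runs over the eigenstates of $\hat H_\eta$.
The spectrum obeys $\int S\,d\omega=1$, and the contributions of different levels $\eta$ add.
Unless stated otherwise, $\Psi_0$ is the ground state.

For later comparison, the one-bogolon probabilities of Ref.~\cite{Ko} are
\begin{equation}
\label{Ko}
\frac{\alpha^{(0)}}{|\mathbf d_{\eta0}\cdot\mathbf E_0|^2}=\frac{ms}{\nu}\ \ (\textrm{1D}),\qquad \frac m2\ \ (\textrm{2D}),\qquad \frac{m\nu}{2\pi s}\ \ (\textrm{3D}),
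\end{equation}
where $s$ is the sound velocity and $\nu>0$.
That paper also considers a channel proportional to a permanent dipole moment $\mathbf d_{00}$.
This channel is the ordinary density response, whose two-bogolon part at long wavelengths is known~\cite{Conti}, and we do not treat it.

\section{Absorption probability}

\subsection{Onset of the sideband at arbitrary coupling}
\label{sec:onset}

Let $\omega_0(k,n)$ be the lowest frequency absorbed at momentum $k$, and let $\nu=\omega-\omega_0$. We define
\begin{equation}
D=n\frac{\partial\omega_0}{\partial n},\qquad w=\frac1s\frac{\partial\omega_0}{\partial k},
\end{equation}
where $ms^2=n\,d\mu/dn$ and $\mu$ is the chemical potential.
All these quantities are those of the interacting system.
We make two assumptions, neither of which requires weak coupling.
\begin{enumerate}
\item The gas is a superfluid (in 1D, a Luttinger liquid) described at long wavelengths by quantum hydrodynamics.
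\item The lowest final state is a single stable quasiparticle, with $\omega_0$ smooth in $k$ and $n$ and with $|w|<1$. The only final states close to it in energy are obtained by adding soft bogolons. In 1D we take $|k|<\pi n$.
\end{enumerate}
In 2D and 3D the quasiparticle produces a line $Z\delta(\nu)$ in $S$, with a weight $Z(k,n)$.

The coupling to soft bogolons is fixed by symmetry.
The argument is that of Baym and Ebner~\cite{Baym}, used in 1D in Ref.~\cite{KG}, and the logic is that of the soft-photon theorems~\cite{Low,Weinberg}.
It is simplest to regard the whole optical excitation, namely the excited atom together with the hole it leaves behind, as one particle with field $\chi$.
Absorption does not change the number of atoms, so $\chi$ carries no mass and cannot couple to the superfluid phase except through its derivatives.
In a uniform gas of density $n+\delta n$ flowing with velocity $\mathbf v_s$, Galilean invariance puts the line exactly at $\omega_0(k,n+\delta n)+\mathbf k\cdot\mathbf v_s$.
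For slowly varying fields this determines
\begin{equation}
\label{eff}
\hat H_{\rm int}=D\,\frac{\delta n(\mathbf R)}{n}+\frac12\{\hat{\mathbf k},\mathbf v_s(\mathbf R)\},\qquad
\psi_\eta^\dagger\psi_0\to\sqrt{nZ}\,\chi^\dagger ,
\end{equation}
where $\mathbf R$ and $\hat{\mathbf k}$ are the position and momentum of the excitation, and $nZ$ is taken at the local density.
The hydrodynamic fields are
\begin{equation}
\left(\frac{\delta n}{n},\ \mathbf v_s\right)=\sum_{\mathbf p}\gamma_p\left(1,\ s\frac{\mathbf p}{p}\right)\bigl(b_{\mathbf p}e^{i\mathbf p\cdot\mathbf r}+\textrm{h.c.}\bigr),\qquad
\gamma_p^2=\frac{p}{2mnsL^d}.
\end{equation}

Consider a final state with one bogolon emitted at an angle $\theta$ to $\mathbf k$.
Energy conservation gives $\nu=sp(1-w\cos\theta)$.
The photon first creates the excitation with momentum $\mathbf k$, off shell by $\nu$, and the excitation then emits the bogolon.
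Relative to the amplitude of the main line, this process has the amplitude
\begin{equation}
\label{amp}
\gamma_p\,\frac{D+sk\cos\theta}{\nu}.
\end{equation}
All other contributions are smaller as $\nu\to0$.
Emission directly at the optical vertex lacks the factor $1/\nu$, and gradient corrections to Eq.~\eqref{eff} add powers of $p$.
Hard virtual bogolons are already contained in $\omega_0$ and $Z$.
Each further soft bogolon, real or virtual, costs at least a factor $\sum_{\mathbf p}\gamma_p^2/\nu^2\propto\nu^{d-1}$, up to logarithms.

Squaring Eq.~\eqref{amp} and summing over $\mathbf p$, we find in 2D and 3D
\begin{equation}
\label{onset}
S(k,\omega)\simeq Z\left[\delta(\nu)+\beta_d\,\nu^{d-2}\,\Theta(\nu)\right],\qquad \nu\to0,
\end{equation}
where
\begin{align}
\nonumber
\beta_d&=\frac{1}{2(2\pi)^dmns^{d+2}}\int d\Omega\,\frac{(D+sk\cos\theta)^2}{(1-w\cos\theta)^{d+1}}\\
\label{beta}
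&=\frac{\Omega_d}{2(2\pi)^dmns^{d+2}}\;\frac{(D+wsk)^2+(wD+sk)^2/d}{(1-w^2)^{(d+3)/2}} .
\end{align}
Here $\Omega_d=2,\,2\pi,\,4\pi$ for $d=1,2,3$, and the angular integral is evaluated in the Appendix.
The ratio of the sideband to the line thus contains no microscopic parameter beyond the line position and the equation of state.

In 1D the additional bogolons are not suppressed.
The excitation acts on them as a classical source moving with velocity $ws$, so they are emitted independently.
The Fourier transform of $S$ in $\nu$ is then $\exp[-\beta_1\int_0^{\nu_c}(1-e^{-i\nu't})\,d\nu'/\nu']$ at long times, with a cutoff $\nu_c$. Therefore
\begin{equation}
\label{edge1}
S\propto\nu^{\beta_1-1}\Theta(\nu),\qquad \beta_1=\frac{1}{4\pi mns^3}\sum_\pm\frac{(D\pm sk)^2}{(1\mp w)^2},
\end{equation}
which is the exponent of Ref.~\cite{KG}.
In a finite system the same integral is cut off at $\nu'\sim s/L$, and the weight of the lowest state scales as $L^{-\beta_1}$.

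In 3D, multi-bogolon corrections are of relative order $\nu^2$, so the next term is also fixed. We give it for $k=0$.
The only couplings with one more derivative than Eq.~\eqref{eff} that could contribute are $\chi^\dagger\chi\,\partial_t\delta n$ and $\chi^\dagger\chi\,\nabla\cdot\mathbf v_s$. Both are odd under time reversal and are therefore absent.
The amplitude becomes
\begin{equation}
\gamma_p\left[\frac{D-sp/2}{\nu}+n\partial_n\ln\sqrt{nZ}\right]=\gamma_p\left[\frac D\nu+\frac12\,n\partial_n\ln Z+O(\nu)\right].
\end{equation}
The term $-sp/2$ comes from the anticommutator in Eq.~\eqref{eff}, and the logarithmic derivative comes from the optical vertex.
Now $\nu=sp+p^2/2m^*$, where $1/m^*=\partial_k^2\omega_0$.
The phase-space factor is $p^3/(s+p/m^*)\simeq(\nu^3/s^4)(1-5\nu/2m^*s^2)$. Hence, for $\nu>0$,
\begin{equation}
\label{sub}
S(0,\omega)=\frac{Z\nu}{4\pi^2mns^5}\left[D^2+\nu\left(D\,n\partial_n\ln Z-\frac{5D^2}{2m^*s^2}\right)+o(\nu)\right].
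\end{equation}

\subsection{Weakly interacting gas at all frequencies}
\label{sec:weak}

Let us now take contact forces with $(ms)^d/n\ll1$ and a fixed ratio $r=g_\eta/g$.
To leading order, $\mu=gn=ms^2$ and $\omega_0=\Delta+k^2/2m+(g_\eta-g)n$.
We keep the full dispersion $\varepsilon_p=\sqrt{e_p(e_p+2\mu)}$, where $e_p=p^2/2m$, and introduce $\zeta=\varepsilon_p+e_p$.
The Bogoliubov coefficients satisfy $u_p+v_p=\sqrt{e_p/\varepsilon_p}$ and $v_p=-\mu(u_p+v_p)/\zeta$.

A bogolon $\mathbf p$ and an excited atom $\mathbf k-\mathbf p$ can be produced in two ways.
The photon may excite an atom of the quantum depletion, with amplitude $v_p$. This is the process considered in Ref.~\cite{Ko}.
It may also excite a condensed atom, which then emits the bogolon, with amplitude $g_\eta n(u_p+v_p)/\nu$.
The two amplitudes are of the same order, and their sum is
\begin{equation}
\label{M}
M_p=\mu\sqrt{\frac{e_p}{\varepsilon_p}}\left(\frac r\nu-\frac1\zeta\right),\qquad \nu=\zeta-\frac{kp}{m}\cos\theta .
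\end{equation}
For $p\to0$, $M_p/\sqrt N$ reduces to Eq.~\eqref{amp} with $D=(g_\eta-g)n$ and $w=k/ms$.

The sideband is $N^{-1}\sum_{\mathbf p}M_p^2$ taken on the energy shell.
With $p=\zeta\sqrt{m/(\zeta+\mu)}$ and $de_p=\varepsilon_p\,d\zeta/(\zeta+\mu)$, it reads
\begin{equation}
\label{weak}
S=\frac{m\mu^2}{2(2\pi)^dn}\int_0^\infty d\zeta\,p^{d-2}\,\frac{(r\zeta/\nu-1)^2}{(\zeta+\mu)^2}\int d\Omega\;\delta\Bigl(\nu-\zeta+\frac{kp}{m}\cos\theta\Bigr).
\end{equation}
At $k=0$ the delta function sets $\zeta=\nu$, and in every dimension
\begin{equation}
\label{weak0}
\alpha=\alpha^{(0)}\left(1-\frac{g_\eta}{g}\right)^2\left(1+\frac\nu\mu\right)^{-(d+2)/2},
\end{equation}
with $\alpha^{(0)}$ from Eq.~\eqref{Ko}.
In 3D the integral is elementary at any $k$,
\begin{equation}
S=\frac{m^2\mu^2}{8\pi^2nk}\left[\frac{r^2y}{\nu^2}-\frac{2r}{\nu}\Bigl(1+\frac{r\mu}{\nu}\Bigr)\ln y-\frac1y\Bigl(1+\frac{r\mu}{\nu}\Bigr)^2\right]_{y=\zeta_-+\mu}^{y=\zeta_++\mu},
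\end{equation}
where $[\zeta_-,\zeta_+]$ is the interval on which $|\zeta-\nu|\le kp/m$.

These formulas hold at all detunings for which $g$ and $g_\eta$ can be regarded as energy independent.
For $k>ms$ they apply outside the collisional width of the main line.
In 1D they require $\beta_1\ln(\mu/\nu)\ll1$, and Eq.~\eqref{edge1} takes over closer to the edge.
Matching the two at $k=0$ gives $S\simeq(\beta_1/\nu)(\nu/\mu)^{\beta_1}$ for $\nu\ll\mu$, with $\beta_1\simeq(1-r)^2ms/2\pi n$.

\subsection{Hard-core gas in 1D: the exact spectrum}
\label{sec:TG}

We turn to the opposite limit, $g=\infty$ in 1D, with an arbitrary $c=mg_\eta>0$.
An initial eigenstate is labeled by $N$ distinct momenta $p_j$ from the lattice $e^{ipL}=(-1)^{N-1}$~\cite{Girardeau}.
Let $\rho(p)$ be their occupation in the thermodynamic limit.
It equals $\Theta(k_F-|p|)$ with $k_F=\pi n$ in the ground state, and it is the Fermi function at temperature $T$.

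For a real parameter $\Lambda$, define
\begin{equation}
\varphi(q)=\arctan\frac{2(q-\Lambda)}{c},\qquad f(q)=e^{iqx-iq^2t/2m},
\end{equation}
and
\begin{align}
\label{A}
A(p)&=\frac2\pi\,\textrm{p.v.}\!\int dq\,\frac{f(q)\sin^2\varphi(q)}{q-p}-f(p)\sin2\varphi(p),\\
\label{B}
B(p)&=\frac{1}{\pi\sqrt c}\,\textrm{p.v.}\!\int dq\,\frac{f(q)\sin2\varphi(q)}{q-p}-\frac{2}{\sqrt c}f(p)\cos^2\varphi(p),\\
\label{h}
h&=\frac{2}{\pi c}\int dq\,f(q)\cos^2\varphi(q).
\end{align}
Introduce the kernels
\begin{equation}
K_\tau(p,p')=\frac1{f(p)}\left[\frac{A(p)-A(p')}{p-p'}+\tau\right],\qquad W(p,p')=\frac{B(p)B(p')}{f(p)},
\end{equation}
which act on the real line with the measure $\rho(p)\,dp/2\pi$.
Then the spectrum in the thermodynamic limit is
\begin{gather}
\nonumber
S(k,\omega)=\int\frac{dt}{2\pi}\int dx\,e^{i(\omega-\Delta)t-ikx}\,G(x,t),\\
\label{G}
G(x,t)=\frac1{2\pi n}\int_{-\infty}^{\infty}d\Lambda\,\Bigl[(h-1)\det(1+K_\tau)+\det(1+K_\tau-W)\Bigr]_{\tau=0}^{\tau=1}.
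\end{gather}
The bracket denotes the value at $\tau=1$ minus that at $\tau=0$.
The integrals converge for $0<-\textrm{Im}\,t<1/T$, and real times are reached as boundary values.

The derivation, including the completeness of the final states, is given in the Appendix.
It starts from McGuire's eigenstates~\cite{McGuire} in determinant form~\cite{Edwards,Castella}, and it borrows from Ref.~\cite{GPZ} the idea of trading the momentum constraint for an integral over $\Lambda$.
The new ingredient is that the excited atom is initially correlated with all the others.
This changes the kernels and produces the difference in $\tau$.

The individual weights in Eq.~\eqref{S} also have a closed form at finite $N$.
A final state is labeled by $\Lambda$ and by $N$ distinct momenta $q_j$ such that $q_j+2\varphi(q_j)/L$ lies on the lattice.
Its momentum is $P=\sum_jq_j$ and its energy is $\sum_jq_j^2/2m$.
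With $\kappa_j=2\varphi'(q_j)$ and $P'=\sum_j\kappa_j/(L+\kappa_j)$, its weight is
\begin{equation}
\label{Zf}
Z_f=\frac{c}{4nP'}\left[1-\prod_j\frac{p_j-\Lambda}{q_j-\Lambda}\right]^2\;\prod_j\frac{4\sin^2\varphi(q_j)}{L(L+\kappa_j)}\;\left(\det\frac1{q_l-p_j}\right)^2 .
\end{equation}

This provides an independent test of Section~\ref{sec:onset}.
For $T=0$ and $|k|<k_F$, the lowest final state has $q_j=p_j-2\varphi(q_j)/L$~\cite{Castella,Lamacraft}, so that
\begin{equation}
k=-\frac1\pi\int_{-k_F}^{k_F}\varphi\,dq,\qquad \omega_0=\Delta-\frac1{\pi m}\int_{-k_F}^{k_F}q\,\varphi\,dq .
\end{equation}
Write $\varphi_\pm=\varphi(\pm k_F)$.
The first two factors in Eq.~\eqref{Zf} have finite nonzero limits, because $P'\to(\varphi_+-\varphi_-)/\pi$ and the product in the bracket tends to $\exp[\pi^{-1}\int_{-k_F}^{k_F}\varphi\,dq/(q-\Lambda)]>1$.
The remaining factors are the squared overlap of a Fermi sea with a phase-shifted one.
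By Anderson's result~\cite{Anderson,Castella}, this overlap scales as $L^{-(\varphi_+^2+\varphi_-^2)/\pi^2}$.

On the other hand, differentiating $k$ and $\omega_0$ with respect to $\Lambda$ and $k_F$, and using $s=k_F/m$, gives
\begin{equation}
w=\frac{\varphi_++\varphi_-+\pi k/k_F}{\varphi_+-\varphi_-},\qquad D\pm sk=\mp\frac{2k_Fs}{\pi}(1\mp w)\varphi_\pm .
\end{equation}
Equation~\eqref{edge1} then yields $\beta_1=(\varphi_+^2+\varphi_-^2)/\pi^2$.
The hydrodynamic and exact exponents therefore agree for every $c$ and $|k|<k_F$.
At $k=0$ we have $\Lambda=0$, and
\begin{equation}
\beta_1=\frac{2}{\pi^2}\arctan^2\frac{2\pi n}{mg_\eta}.
\end{equation}

\section{Discussion}

Let us first recover the earlier results.
If the excited atom does not interact with the gas, then $\omega_0=\Delta+k^2/2m-\mu$, $D=-ms^2$, and $Z$ is the condensate fraction.
At $k=0$, Eq.~\eqref{onset} gives the 2D and 3D formulas of Eq.~\eqref{Ko} multiplied by $Z$ and evaluated with the true sound velocity.
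This agrees with the infrared momentum distribution of Gavoret and Nozi\`eres~\cite{GN}.
In 1D, the non-integrable $1/\nu$ law is the first-order term in the expansion of Eq.~\eqref{edge1} in $\beta_1$.

The final-state interaction is not a small correction, even in a very dilute gas.
At $k=0$ it multiplies the whole sideband by $(1-g_\eta/g)^2$.
The sideband disappears for $g_\eta=g$, as it must, because $\Psi_0$ is then an eigenstate of $\hat H_\eta$.
Equation~\eqref{beta} extends this cancellation to arbitrary coupling.
The leading term vanishes if and only if $k=0$ and the line position is stationary with respect to the density.

With recoil, no choice of interactions removes the sideband.
Put $X=D+wsk$ and $Y=wD+sk$, so that $Y-wX=sk(1-w^2)$.
The Cauchy--Schwarz inequality gives $X^2+Y^2/d\ge s^2k^2(1-w^2)^2/(d+w^2)$.
Since $(1-w^2)^{(1-d)/2}\ge1+w^2/d$ for $d\ge2$, we obtain
\begin{equation}
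\beta_2\ge\frac{k^2}{8\pi mns^2},\qquad \beta_3\ge\frac{k^2}{12\pi^2mns^3}.
\end{equation}

The dependence on density also changes.
At $k=0$ the onset in 2D and 3D is $\alpha\propto ZD^2/s^{d+2}$.
For weak coupling this is proportional to $n^{1-d/2}$, the trend found in Ref.~\cite{Ko}.
The density-independent step in 2D is a special property of that limit. It is lost in general once recoil or corrections to the mean-field shift are included.

Equation~\eqref{weak0} shows that the laws~\eqref{Ko} are limited to $\nu\ll\mu$.
The 2D step decays as $\nu^{-2}$, and the 3D sideband peaks at $\nu=2\mu/3$.
For $^{87}$Rb with $n=250~\mu$m$^{-3}$ and scattering length $a=5.3$~nm, $\mu\approx8\times10^{-12}$~eV, or about 2~kHz.
The sidebands of levels separated by electronvolts thus do not accumulate into the staircase predicted in Ref.~\cite{Ko}.

The total weight of the 3D sideband is $(1-r)^2(8/3)\sqrt{na^3/\pi}$, which for $r=0$ is the Bogoliubov depletion.
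Its tail, proportional to $(1-r)^2\nu^{-3/2}$, has the two-body form known from Refs.~\cite{Chin,Braaten}.
Its expansion at small $\nu$ reproduces the coefficient $-5/2$ in Eq.~\eqref{sub}.

The three results rest on different footings.
Equations~\eqref{G} and~\eqref{Zf} are exact consequences of the microscopic Hamiltonian, for repulsive $g_\eta$.
Section~\ref{sec:weak} gives the leading order in the gas parameter.
The onset law holds to all orders in the couplings, but it relies on the two assumptions of Section~\ref{sec:onset}, which we have not proved microscopically in 2D or 3D.
It also requires subsonic recoil.
This can be arranged with radio-frequency or two-photon excitation or, in 1D and 2D, with nearly normal incidence.
Trapping and disorder are not included.

\section{Conclusions}

We have calculated the absorption of light by a Bose gas whose excited atoms recoil and interact with the rest of the gas.
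In 2D and 3D, the onset of the bogolon sideband relative to the main line is determined, at any coupling, by the density and momentum derivatives of the line position.
A measurement of the line shift therefore predicts the onset with no adjustable parameter.
At weak coupling and zero recoil, the whole sideband differs from the earlier result by the factor $(1-g_\eta/g)^2(1+\nu/\mu)^{-(d+2)/2}$.
For the 1D hard-core gas we have found the complete spectrum for any final-state repulsion, photon momentum and temperature, and its edge agrees with the general law.

\section*{Appendix}

Here we evaluate the angular integral and derive Eqs.~\eqref{G} and~\eqref{Zf}.

\paragraph{Angular integral.}
In Eq.~\eqref{beta}, substitute $\cos\theta=(\cos\theta'+w)/J$ with $J=1+w\cos\theta'$. Then
\begin{gather*}
1-w\cos\theta=\frac{1-w^2}{J},\qquad d\Omega=\frac{(1-w^2)^{(d-1)/2}}{J^{d-1}}\,d\Omega',\\
D+sk\cos\theta=\frac{(D+wsk)+(wD+sk)\cos\theta'}{J}.
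\end{gather*}
All powers of $J$ cancel.
The angular averages of $\cos\theta'$ and $\cos^2\theta'$ are $0$ and $1/d$, which gives the second line of Eq.~\eqref{beta}.

\paragraph{Final states of the hard-core gas.}
Let $x_1$ be the position of the excited atom, and let $z_1,\dots,z_{N-1}\in[0,L]$ be the positions of the other atoms relative to it.
A state of momentum $P$ has the form $e^{iPx_1}F(z)\prod_{i<j}\textrm{sgn}(z_j-z_i)$, with $F$ antisymmetric.
The Hamiltonian acts on $F$ as $[-\sum_j\partial_j^2+(P+i\sum_j\partial_j)^2]/2m$.
With $\sigma=(-1)^N$, the contact interaction imposes in each variable
\begin{equation}
\label{bc}
F|_{0}=\sigma F|_{L},\qquad \partial F|_{0}-\sigma\,\partial F|_{L}=cF|_{0}.
\end{equation}
We allow any real $P$, which amounts to a twisted boundary condition for the excited atom. The evolution operator is strongly continuous in $P$.
The state $e^{ikx_1}\Psi_0$ has $P=k+\sum_jp_j$ and
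\begin{equation}
F_0\propto\det\bigl[e^{ip_jz_1},\dots,e^{ip_jz_{N-1}},1\bigr]_{j=1}^N .
\end{equation}

Consider an auxiliary particle that moves in one direction on the ring and is coupled to a level $|\ell\rangle$.
Its states are pairs $(\psi(z),\xi)$, where $\xi$ is the amplitude on the level.
On pairs obeying $\psi(0)-\sigma\psi(L)=\sqrt c\,\xi$, define
\begin{equation}
\hat q\,(\psi,\xi)=\Bigl(-i\psi',\ \Lambda\xi-\frac{i\sqrt c}{2}\,[\psi(0)+\sigma\psi(L)]\Bigr).
\end{equation}
Integration by parts shows that $\hat q$ is symmetric.
Its resolvent is found by solving a first-order equation and is compact, so $\hat q$ is self-adjoint with a complete set of eigenvectors.
The eigenvalues are the numbers $q$ for which $q+2\varphi(q)/L$ lies on the lattice.
The normalized eigenvectors have $\psi_q=e^{iqz+i\varphi}/\sqrt{L+\kappa}$, where $\kappa=2\varphi'=(4/c)\cos^2\varphi$.
Their components along the level and along the lattice plane waves $|p\rangle$ are
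\begin{equation}
\label{comp}
\xi_q=\langle\ell|q\rangle=\frac{2\cos\varphi(q)}{\sqrt{c(L+\kappa)}},\qquad
\langle p|q\rangle=\frac{-2\sin\varphi(q)}{(q-p)\sqrt{L(L+\kappa)}} .
\end{equation}

Let $|I,\Lambda\rangle$ be the normalized Slater determinant of $N$ eigenvectors, with $I$ the set of their lattice labels.
Let $\Pi$ project on the states in which the level is occupied.
The component $\Pi|I,\Lambda\rangle$ is the function
\begin{equation}
F_I\propto\det\bigl[\psi_{q_j}(z_1),\dots,\psi_{q_j}(z_{N-1}),\xi_{q_j}\bigr]_{j=1}^N .
\end{equation}
It satisfies both conditions~\eqref{bc}, because
\begin{equation*}
\psi_q(0)-\sigma\psi_q(L)=\sqrt c\,\xi_q,\qquad
\psi_q'(0)-\sigma\psi_q'(L)-c\psi_q(0)=\sqrt c\,(i\Lambda-c/2)\,\xi_q ,
\end{equation*}
and each right-hand side is proportional to the last column.
Expansion along that column shows that $F_I$ is an eigenfunction with momentum $P_I=\sum_jq_j$ and energy $\sum_jq_j^2/2m$.
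Moreover, $\|\Pi|I,\Lambda\rangle\|^2=\sum_j\kappa_j/(L+\kappa_j)=dP_I/d\Lambda\equiv P_I'>0$.

\paragraph{Completeness.}
We use the spectral averaging argument (see Ref.~\cite{Simon}).
The sum of $\hat q$ over the $N$ fermions has the form $\hat Q+\Lambda\Pi$, with $\hat Q$ independent of $\Lambda$, and its eigenvalues are $P_I$.
Fix $\lambda$ with $\textrm{Im}\,\lambda>0$, and put $R_\Lambda=\Pi(\hat Q+\Lambda\Pi-\lambda)^{-1}\Pi$ on the range of $\Pi$.
For $\textrm{Im}\,\Lambda\le0$ this operator is analytic in $\Lambda$, has a positive imaginary part, and obeys $\|R_\Lambda\|\le1/|\textrm{Im}\,\Lambda|$.

The resolvent identity reads $\Lambda R_\Lambda R_0=R_0-R_\Lambda$, and the range of $R_0$ is dense because $\textrm{Im}\,R_0>0$.
Hence $\Lambda R_\Lambda\to1$ strongly as $\Lambda\to-i\infty$.
For any $\Phi=\Pi\Phi$, the Herglotz representation of $\langle\Phi|R_\Lambda|\Phi\rangle$ then gives
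\begin{equation}
\sum_I\int d\Lambda\,|\langle\Phi|I,\Lambda\rangle|^2\;\textrm{Im}\frac1{P_I(\Lambda)-\lambda}=\pi\|\Phi\|^2 .
\end{equation}
This holds for all such $\lambda$, and a measure is determined by its Poisson integral.
So, for almost every $P$,
\begin{equation}
\sum_I\frac{|\langle\Phi|I,\Lambda_I\rangle|^2}{P_I'}=\|\Phi\|^2 ,
\end{equation}
where the sum runs over the sets $I$ for which $P_I(\Lambda_I)=P$ has a solution.
The unit vectors $\Pi|I,\Lambda_I\rangle/\sqrt{P_I'}$ satisfy Parseval's identity, and therefore form an orthonormal basis.
The exceptional values of $P$ do not matter, by continuity of the evolution in $P$.

\paragraph{Sum over final states.}
Now let $\Phi$ be the normalized state $F_0$.
It is a Slater determinant whose occupied orbitals are $|\ell\rangle$ and the $N-1$ combinations of the $|p_j\rangle$ orthogonal to $|e\rangle=N^{-1/2}\sum_j|p_j\rangle$.
The weight of a final state is $Z_f=|\langle\Phi|I,\Lambda\rangle|^2/P_I'$.
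In the Fourier transform over $k$, the Jacobian $dk=P_I'\,d\Lambda$ cancels this denominator:
\begin{equation}
\label{Gfin}
G(x,t)=\int\frac{d\Lambda}{2\pi}\sum_I|\langle\Phi|I,\Lambda\rangle|^2\prod_j\frac{f(q_j)}{f(p_j)} .
\end{equation}
Apart from the factor $\prod_j1/f(p_j)$, the sum is the expectation value in $\Phi$ of $f(\hat q)$ applied to every fermion.
It equals the determinant of $f(\hat q)$ restricted to the occupied orbitals.
If $\mathcal F$ is the matrix of $f(\hat q)$ in the basis $|p_1\rangle,\dots,|p_N\rangle,|\ell\rangle$, this determinant is
\begin{equation}
\label{minor}
\det(\mathcal F+|e\rangle\langle e|)-\det\mathcal F .
\end{equation}

By Eq.~\eqref{comp}, the elements of $\mathcal F$ are sums of the form $\sum_qy(q)/(L+\kappa)$.
For $\textrm{Im}\,t<0$, each $y$ decays and is analytic in the strip $|\textrm{Im}\,q|<c/2$, apart from poles at lattice points.
The function $C(q)=\frac12\cot[(q-p)L/2+\varphi(q)]$ has poles at the eigenvalues, with residues $1/(L+\kappa)$.
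Above and below the real axis it tends to $\mp i/2$ exponentially fast in $L$.
For $y$ with a pole at $p$, contour integration therefore gives
\begin{equation}
\sum_q\frac{y(q)}{L+\kappa}=\frac1{4\pi}\Bigl(\int_{\rm above}+\int_{\rm below}\Bigr)y\,dq-\mathop{\rm Res}_{q=p}\,yC ,
\end{equation}
up to exponentially small terms.

The choices $y=4f\sin^2\varphi/(q-p)$, $y=2f\sin2\varphi/[\sqrt c\,(q-p)]$ and $y=\kappa f$ give $A(p)$, $B(p)$ and $h$ of Eqs.~\eqref{A}--\eqref{h}.
For the double pole $y=4f\sin^2\varphi/(q-p)^2$, the residue is $(f\sin2\varphi)'-Lf$, so the sum is $Lf(p)+A'(p)$.
Using partial fractions for $p\ne p'$, we arrive at
\begin{equation}
\mathcal F_{pp'}=f(p)\delta_{pp'}+\frac1L\frac{A(p)-A(p')}{p-p'},\qquad
\mathcal F_{p\ell}=\mathcal F_{\ell p}=-\frac{B(p)}{\sqrt L},\qquad \mathcal F_{\ell\ell}=h .
\end{equation}

The matrix $|e\rangle\langle e|$ has rank one and entries $1/nL$.
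Thus Eq.~\eqref{minor} is $1/n$ times the change in $\det\mathcal F$ caused by adding $1/L$ to every $\mathcal F_{pp'}$.
We divide row $p$ by $f(p)$ and eliminate the last row and column with the identity
\begin{equation*}
\det\begin{pmatrix}\mathcal M&\mathbf a\\ \mathbf b^T&h\end{pmatrix}=(h-1)\det\mathcal M+\det(\mathcal M-\mathbf a\mathbf b^T).
\end{equation*}
This gives Eq.~\eqref{G} with $L^{-1}\sum_{p_j}$ in place of $\int\rho\,dp/2\pi$.

It remains to take $L\to\infty$.
The functions $A'$ and $B$ are bounded, and $\rho/|f|$ is integrable for $0<-\textrm{Im}\,t<1/T$.
By Hadamard's inequality, the expansion in principal minors converges uniformly and tends to the Fredholm series.
Since $h=O(\Lambda^{-2})$ and $B=O(\Lambda^{-1})$, the integrand is $O(\Lambda^{-2})$ uniformly in $L$.
The limit can therefore be taken under the integral over $\Lambda$, which proves Eq.~\eqref{G}.

\paragraph{Individual weights.}
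Up to a sign, $\langle\Phi|I,\Lambda\rangle$ is the determinant of the matrix $\langle p_j|q_l\rangle$, bordered by the row $\langle\ell|q_l\rangle$, the column $N^{-1/2}$, and a zero in the corner.
Let $y_l$ solve $\sum_ly_l/(q_l-p_j)=1$ for all $j$.
Equation~\eqref{comp} and $\cot\varphi(q)=c/[2(q-\Lambda)]$ give
\begin{equation}
|\langle\Phi|I,\Lambda\rangle|^2=\frac{c}{4n}\bigl(\det\langle p_j|q_l\rangle\bigr)^2\left[\sum_l\frac{y_l}{q_l-\Lambda}\right]^2 .
\end{equation}
As a function of $\lambda$, the sum $\sum_ly_l/(q_l-\lambda)$ has simple poles at the $q_l$, vanishes at infinity, and equals one at each $p_j$.
It therefore equals $1-\prod_j(p_j-\lambda)/(q_j-\lambda)$.
Setting $\lambda=\Lambda$ and dividing by $P_I'$ gives Eq.~\eqref{Zf}.

\end{document}
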